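\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\renewcommand{\O}{\mathcal O}

\begin{document}

\title[Ulrich vector bundles on irregular surfaces]{An elementary construction of Ulrich vector bundles on irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lopez's existence theorem for rank two Ulrich bundles on surfaces of maximal Albanese dimension or of irregularity $1$. The bundle comes from a single application of Serre's construction, and the Jacobian criterion takes the place of the deformation theory of torsion-free sheaves. The proof works under weaker hypotheses, which allow bicanonical embeddings.
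\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth variety $X \subseteq \PP^N$ with hyperplane class $H$. An Ulrich bundle on $(X,H)$ is a vector bundle $\E$ whose twists $\E(-H), \ldots, \E(-(\dim X)H)$ have no cohomology. Eisenbud and Schreyer \cite{es} asked whether one always exists, and Anghel \cite{an} has recently found surfaces for which it does not. Some condition on the polarization is therefore needed. Rank two Ulrich bundles are known to exist, for instance, on abelian surfaces \cite{b1}, on K3 surfaces \cite{f}, on non-special surfaces with $p_g=0$ and $q \le 1$ \cite{c1,c2} (see also \cite{ac}), on many other regular surfaces \cite{c3}, and on every complex surface once $H$ is replaced by a large multiple \cite{ch}.

For irregular surfaces, explicit conditions on $H$ were found by Lopez \cite{l}. His proof, the only one we know of, follows the method of Faenzi \cite{f} and Casnati \cite{c3}. Serre's construction gives a first bundle, which has $\chi(\O_S)$ sections too many. These are removed one at a time, by taking an elementary transformation at a point and deforming it to a vector bundle with Artamkin's theorem \cite{ar}. Simplicity and the obstruction space have to be controlled at every step.

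In this paper we work with finite sets of points instead, and construct a bundle only at the end. For a surface $S$ we write $K=K_S$, $\chi=\chi(\O_S)$, $q=h^1(\O_S)$ and $p_g=h^0(K)$. We say that $S$ has \emph{maximal Albanese dimension} when its Albanese map is generically finite onto its image.

\begin{bthm}
\label{main}
Suppose that the surface $S$ has maximal Albanese dimension or $q=1$, and that $H$ is a very ample divisor with
\begin{itemize}
\item[(a)] $h^1(H)=h^2(H)=0$.
\end{itemize}
If $\chi \ge 1$, suppose in addition that
\begin{itemize}
\item[(b)] $H^2 \ge H \cdot K+2q-2$ and
\item[(c)] $h^0(2K-H)=0$,
\end{itemize}
or, more generally, that
\begin{itemize}
\item[(d)] $h^0(2K-H)+\max\{0,\,p_g-h^0(H)\}<\chi$.
\end{itemize}
Then $(S,H)$ carries an Ulrich bundle of rank two. This bundle can be chosen simple if
\begin{itemize}
\item[(e)] either $p_g \ge 1$, or $h^0(-K)=0$ and $h^0(H-K) \le h^0(H)$.
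\end{itemize}
\end{bthm}

This contains all of \cite[Thm.~1]{l}, whose hypotheses are (a), (b) and (c). Indeed, by (a) and Riemann--Roch,
$$h^0(H)-p_g=\tfrac12\,(H^2-H \cdot K-2q+2),$$
so (b) and (c) say exactly that the left side of (d) is zero. Simplicity is asserted in \cite{l} in three cases. In the first two ($\chi \ge 1$, or $\chi=0$ and $q \ge 2$) we have $p_g=\chi+q-1 \ge 1$. The third assumes the second alternative of (e).

Condition (c) excludes $H=2K$, whereas (d) does not.

\begin{bcor}
\label{bican}
Suppose that $S$ has maximal Albanese dimension or $q=1$, that $\chi \ge 2$ and that $2K$ is very ample. Then $(S,2K)$ carries a simple Ulrich bundle of rank two.
\end{bcor}

Here is the idea of the proof. The Cayley--Bacharach property of a finite set is a linear relation, with no zero coefficient, among the evaluations at its points. We add new points with coefficient zero, and the Jacobian criterion lets us perturb the relation so that all coefficients become non-zero (Section \ref{add}). The set we start from is a divisor on a curve, where everything is computed by Riemann--Roch (Section \ref{start}). After $\chi$ points have been added, all at once, Serre's construction gives the Ulrich bundle (Section \ref{proofs}). Beyond textbook facts we use only Serre's construction and generic vanishing, both of which are also used in \cite{l}. Section \ref{ex} contains examples, and shows that the argument also applies to regular surfaces.

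Several ingredients are borrowed. The use of general points on a hyperplane section, together with a twist by $\Pic^0(S)$, is due to Beauville \cite{b1} and is also the starting point of \cite{c2,l}. The idea of removing sections by adding points is Faenzi's, and Lemma \ref{key} plays the role that Artamkin's theorem has in his method. The differential computed in that lemma is the one in Terracini's lemma on secant varieties \cite{t}. Doubled Cayley--Bacharach sets occur in the study of obstructed bundles by Mestrano and Simpson \cite[\S5]{ms}. Estimating linear systems by restriction to a curve is the Horace method \cite{h}.

The ground field $k$ is algebraically closed of characteristic zero. Surfaces are smooth, irreducible and projective, and finite sets carry the reduced structure. For a divisor $M$ on $S$ we abbreviate $H^i(\O_S(M))$ to $H^i(M)$. The word \emph{general} refers to a non-empty Zariski open set.

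\section{Adding points to a Cayley--Bacharach set}
\label{add}

\begin{defi}
Let $L$ be a divisor on a surface $S$. A finite set $Y \subset S$ is \emph{Cayley--Bacharach for $L$} if, for each $y \in Y$, every section of $\O_S(L)$ vanishing on $Y \setminus \{y\}$ also vanishes at $y$.
\end{defi}

Serre's construction \cite[Thm.~5.1.1]{hl} states that, if $\Gamma$ is Cayley--Bacharach for $L$, then there is an exact sequence
\begin{equation}
\label{serre}
0 \longrightarrow \O_S \stackrel{\gamma}{\longrightarrow} \F \longrightarrow \I_\Gamma(L-K) \longrightarrow 0
\end{equation}
with $\F$ locally free of rank two. Here $\det \F=\O_S(L-K)$ and $\Gamma$ is the zero locus of $\gamma$.

We will often use that general points impose independent conditions. That is, in a $d$-dimensional space of sections of a line bundle on an integral curve or surface, those vanishing at $j$ general points form a subspace of dimension $\max\{0,d-j\}$.

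\begin{lemma}
\label{key}
Let $Y=\{y_1,\ldots,y_n\}$ be Cayley--Bacharach for $L$ and let $r>h^0(\I_Y^2(L))$. Let $U \subseteq S^{n+r}$ be an open set that meets $\{(y_1,\ldots,y_n)\} \times S^r$. Then $U$ contains a tuple of distinct points that form a Cayley--Bacharach set for $L$.
\end{lemma}

\begin{proof}
Let $T \to S$ be the line bundle dual to $\O_S(L)$, viewed as a smooth threefold. Each $f \in H^0(L)$ defines a function $\hat f$ on $T$, linear on the fibers. Call a \emph{relation} among distinct points $x_i \in S$ a choice of vectors $v_i \in T$ over $x_i$ such that $\sum_i \hat f(v_i)=0$ for all $f$. The Cayley--Bacharach condition at $x_i$ says that evaluation at $x_i$ is a linear combination of the other evaluations, that is, that some relation has $v_i \ne 0$. The relations form a vector space over an infinite field. Hence a set is Cayley--Bacharach if and only if it has a relation in which every $v_i$ is non-zero.

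Fix such a relation $(v_1,\ldots,v_n)$ for $Y$, and choose general points $w_1,\ldots,w_r \in S$. Then $(y_1,\ldots,y_n,w_1,\ldots,w_r)$ is a tuple of distinct points in $U$, and no non-zero section of $\I_Y^2(L)$ vanishes at $r-1$ of the $w_j$. Consider the morphism
$$\Sigma: T^{n+r} \to H^0(L)^*, \qquad \Sigma(u_1,\ldots,u_{n+r})(f)=\sum_i \hat f(u_i).$$
Its fiber $R=\Sigma^{-1}(0)$ contains $v=(v_1,\ldots,v_n,0_{w_1},\ldots,0_{w_r})$. For $1 \le j \le r$, let $T_j \subset T^{n+r}$ be the smooth divisor on which the vector $u_{n+j}$ is zero.

We show that the differential of $\Sigma|_{T_j}$ at $v$ is surjective. Suppose that $f \in H^0(L)$ annihilates its image. Then $d\hat f$ vanishes at each $v_i$, and at $0_{w_l}$ for each $l \ne j$. In a local trivialization with fiber coordinate $t$ we have
$$\hat f=tf, \qquad d\hat f=f\,dt+t\,df.$$
Since $t \ne 0$ at $v_i$, both $f$ and $df$ vanish at $y_i$. So $f$ is a section of $\I_Y^2(L)$. It also vanishes at $w_l$ for all $l \ne j$, and therefore $f=0$.

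By the Jacobian criterion, $R$ and $R \cap T_j$ are smooth at $v$, and $\dim_v (R \cap T_j)=\dim_v R-1$. Thus the irreducible component of $R$ through $v$ lies in no $T_j$. At a general point of this component the last $r$ vectors are therefore non-zero. Moreover the first $n$ vectors are non-zero, and the underlying points of $S$ are distinct and form a tuple in $U$, because these open conditions hold at $v$. This tuple is the one required.
\end{proof}

\section{The starting set of points}
\label{start}

The next lemma provides the set to which Lemma \ref{key} will be applied.

\begin{lemma}
\label{Y}
Suppose that $S$ has maximal Albanese dimension or $q=1$, and that $H$ is very ample and satisfies {\rm (a)}. For $m \gg 0$ there are $\eta \in \Pic^0(S)$, a curve $D \in |mH|$ and a finite set $Y \subset D$ such that, with $L=2K+2D-H$:
\begin{enumerate}[\rm (i)]
\item $Y$ has $D \cdot (K+D-H)+h^0(H)$ points and is Cayley--Bacharach for $L$;
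\item $h^0(\I_Y(K+D \pm \eta)) \le \chi$;
\item $h^0(\I_Y^2(L)) \le h^0(2K-H)+\max\{0,\,p_g-h^0(H)\}$;
\item if {\rm (e)} holds, then $h^0(\I_Y^2(L-K))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta \in \Pic^0(S)$ general. Then
\begin{equation}
\label{eta}
h^0(\pm\eta)=0, \qquad h^0(H \pm \eta) \le h^0(H), \qquad h^0(K \pm \eta) \le \chi.
\end{equation}
The first holds because $q \ge 1$, and the second by semicontinuity. If $q=1$, the third also follows from semicontinuity, since $h^0(K)=\chi$. If $S$ has maximal Albanese dimension, the generic vanishing theorem \cite[Thm.~1]{gl}, valid over $k$ by the Lefschetz principle, states that $h^1(\eta)=0$ for general $\eta$. Then $h^0(K \pm \eta)=h^2(\mp\eta)=\chi$.

Take a smooth irreducible curve $C \in |H|$, with equation $s$, and a set $Z$ of $h^0(H)$ general points of $C$. Let $m \ge 2$ be so large that $\I_Z(mH)$ is globally generated, $K+(m-1)H$ is very ample, and
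\begin{equation}
\label{large}
h^0(M-mH)=h^1(M-mH)=0 \quad \text{for } M=H,\ H \pm \eta,\ K,\ H-K.
\end{equation}
The last condition is provided by Serre duality and Serre vanishing. Let $D$ be a general member of $|mH|$ through $Z$. As $\I_Z(mH)$ is globally generated, $D$ is smooth and transverse to $C$ at the points of $Z$, and it is smooth elsewhere by Bertini. Being ample, $D$ is connected, hence irreducible.

\begin{claim}
\label{Z}
On the curve $D$ we have:
\begin{enumerate}[\rm (1)]
\item $H^0(\O_D(H-Z+p))=H^0(\O_D(H-Z))=k \cdot s|_D$ for every $p \in Z$;
\item $h^0(\O_D(H \pm \eta-Z))=0$;
\item $h^0(\O_D(K-Z))=\max\{0,\,p_g-h^0(H)\}$;
\item $h^0(\O_D(H-2Z))=0$;
\item if {\rm (e)} holds, then $h^0(\O_D(H-K-2Z))=0$.
\end{enumerate}
\end{claim}

\begin{proof}
For each $M$ in \eqref{large}, restriction identifies $H^0(M)$ with $H^0(\O_D(M))$. So (1)--(3) are statements about sections on $S$ that vanish at general points of $C$.

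The restriction of $H^0(H)$ to $C$ has kernel $ks$, and its image has dimension $h^0(H)-1$, the number of points of $Z \setminus \{p\}$. This gives (1). The spaces $H^0(H \pm \eta)$ and $H^0(K)$ restrict injectively to $C$, because $h^0(\pm\eta)=0$ and $h^0(K-H)=h^2(H)=0$. With \eqref{eta}, this gives (2) and (3). By transversality $s|_D$ has simple zeros at $Z$, so (4) follows from (1).

If $p_g \ge 1$, then $\O_D(K)$ has a non-zero section and (5) follows from (4). In the other case of (e), the space $H^0(H-K)$ restricts injectively to $C$ and has dimension at most $h^0(H)$. Then already $h^0(\O_D(H-K-Z))=0$.
\end{proof}

We now define $Y$. Put $K_D=(K+D)|_D$. By Riemann--Roch, for a divisor $B$ and a point $p$ on $D$,
\begin{equation}
\label{rr}
h^0(\O_D(B+p))=h^0(\O_D(B)) \iff p \text{ is not a base point of } |K_D-B|.
\end{equation}
The linear series $|K_D-H|_D+Z|$ has no base point in $Z$, by \eqref{rr} and Claim \ref{Z}(1). It has none outside $Z$, since $K+D-H$ is very ample. By Bertini we can therefore choose a reduced divisor
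\begin{equation}
\label{defY}
Y \sim K_D-H|_D+Z, \qquad Y \cap Z=\emptyset.
\end{equation}
Its degree is the number stated in (i), and $L|_D-Y \sim K_D-Z$. A point $y \in Y$ is not in $Z$, so it is not a base point of $|Z|$. Hence \eqref{rr} gives $H^0(\O_D(L-Y+y))=H^0(\O_D(L-Y))$. Restricting sections of $\O_S(L)$ to $D$, we obtain (i).

For any divisor $M$ on $S$, restriction to the smooth curve $D$ gives exact sequences
\begin{gather*}
0 \to \O_S(M-D) \to \I_Y(M) \to \O_D(M-Y) \to 0,\\
0 \to \I_Y(M-D) \to \I_Y^2(M) \to \O_D(M-2Y) \to 0.
\end{gather*}
Substituting \eqref{defY}, we find
\begin{align}
h^0(\I_Y(K+D \pm \eta)) &\le h^0(\O_D(H \pm \eta-Z))+h^0(K \pm \eta), \label{one}\\
h^0(\I_Y^2(L)) &\le h^0(\O_D(H-2Z))+h^0(\O_D(K-Z))+h^0(2K-H), \label{two}\\
h^0(\I_Y^2(L-K)) &\le h^0(\O_D(H-K-2Z))+h^0(\O_D(-Z))+h^0(K-H). \notag
\end{align}
By Claim \ref{Z}, \eqref{eta} and (a), these three inequalities give (ii), (iii) and (iv).
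\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{bican}}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
As shown in the introduction, we may assume (d) when $\chi \ge 1$. Take $\eta$, $D$, $L$ and $Y$ as constructed in Lemma \ref{Y}, and let $n$ be the number of points of $Y$. By Lemma \ref{Y}(ii) we have $\chi \ge 0$. Let $U \subseteq S^{n+\chi}$ consist of the tuples of distinct points whose underlying set $\Gamma$ satisfies
\begin{equation}
\label{van}
h^0(\I_\Gamma(K+D \pm \eta))=0
\end{equation}
and also, if (e) holds,
\begin{equation}
\label{van2}
h^0(\I_\Gamma^2(L-K))=0.
\end{equation}
The set $U$ is open by semicontinuity. By Lemma \ref{Y}(ii) and (iv), it contains the tuple formed by $Y$ and $\chi$ general points of $S$.

It follows that some $\Gamma$ in $U$ is Cayley--Bacharach for $L$. If $\chi=0$, take $\Gamma=Y$. If $\chi \ge 1$, then $\chi>h^0(\I_Y^2(L))$ by (d) and Lemma \ref{Y}(iii), so Lemma \ref{key} applies with $r=\chi$. In both cases
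\begin{equation}
\label{deg}
\deg \Gamma=D \cdot (K+D-H)+h^0(H)+\chi.
\end{equation}
Let $\F$ be the bundle in \eqref{serre}, and put $\G=\F(H-D)$ and $\E=\G(H+\eta)$.

\begin{claim}
\label{ulrich}
The bundle $\E$ is Ulrich.
\end{claim}

\begin{proof}
The verification is the usual one (compare \cite[Lemma~1]{b2} and \cite[Prop.~2.1]{c1}). Twisting \eqref{serre} gives
$$0 \to \O_S(H-D) \to \G \to \I_\Gamma(K+D) \to 0.$$
Since $D-H$ is ample, \eqref{van} implies $h^0(\G(\pm\eta))=0$. By Riemann--Roch, (a) and \eqref{deg},
$$\chi(\G(\pm\eta))=\Bigl(h^0(H)-H \cdot D+\tfrac12 D \cdot (K+D)\Bigr)+\Bigl(\chi+\tfrac12 D \cdot (K+D)\Bigr)-\deg \Gamma=0.$$
As $\det \G=\O_S(H+K)$, we have $\G^*(K) \cong \G(-H)$, and Serre duality reads
\begin{equation}
\label{dual}
h^i(\G(\pm\eta))=h^{2-i}(\G(-H \mp \eta)).
\end{equation}
In particular $h^2(\G(\pm\eta)) \le h^0(\G(\mp\eta))=0$. So $\G(\eta)$ and $\G(-\eta)$ have no cohomology. The first of them is $\E(-H)$. Applying \eqref{dual} to the second, we see that $\E(-2H)=\G(-H+\eta)$ has no cohomology either.
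\end{proof}

Finally assume (e), and let $\varphi$ be an endomorphism of $\F$. Both $\gamma$ and $\varphi(\gamma)$ vanish on $\Gamma$. Thus $\gamma \wedge \varphi(\gamma)$ is a section of $\I_\Gamma^2(L-K)$, and it is zero by \eqref{van2}. Hence $\varphi(\gamma)=\lambda\gamma$, where $\lambda$ is a regular function on $S \setminus \Gamma$ and so a constant. Then $\varphi-\lambda$ factors through a map $\I_\Gamma(L-K) \to \F$, which extends across $\Gamma$ to a section of $\F(K-L)$. By \eqref{serre},
$$h^0(\F(K-L)) \le h^0(K-L)+h^0(\I_\Gamma)=0,$$
since $L-K=(K+D-H)+D$ is ample and $\Gamma \ne \emptyset$. Therefore $\varphi=\lambda$, and $\F$ and $\E$ are simple.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bican}]
Put $H=2K$. As $K$ is ample, Kodaira vanishing gives (a). We have $p_g \ge \chi \ge 2$, so (e) holds, and multiplication by a non-zero canonical section shows that $p_g \le h^0(H)$. Condition (d) thus reads $1<\chi$, and Theorem \ref{main} applies.
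\end{proof}

\section{Examples}
\label{ex}

We end with two situations that lie outside the hypotheses of \cite[Thm.~1]{l}.

\subsection{Divisors in abelian threefolds}
Let $S$ be a smooth very ample divisor in an abelian threefold $A$. Then $S$ has maximal Albanese dimension, $K=S|_S$ is very ample, and $\chi=h^0(\O_A(S)) \ge 2$. By Corollary \ref{bican}, the pair $(S,2K)$ carries a simple Ulrich bundle of rank two, although (c) fails.

\subsection{Regular surfaces}
Suppose that $q=0$ and that $H$ is very ample and satisfies (a) and (c). Here the construction works with $\eta=0$ and $Z=\emptyset$. Take a smooth $D \in |mH|$ with $m \gg 0$, a reduced divisor $Y \sim K_D-H|_D$, and $L=2K+2D-H$. Since $L|_D-Y \sim K_D$, the set $Y$ is Cayley--Bacharach for $L$ by \eqref{rr}. By \eqref{large} and (c), the estimates \eqref{one} and \eqref{two} become
$$h^0(\I_Y(K+D)) \le h^0(H)+p_g, \qquad h^0(\I_Y^2(L)) \le h^0(H)+p_g.$$
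As $\chi=p_g+1$, Lemma \ref{key} applies with $r=h^0(H)+\chi$. It gives a Cayley--Bacharach set $\Gamma$ satisfying \eqref{van} and \eqref{deg}, and the proof of Claim \ref{ulrich} goes through unchanged. Hence $(S,H)$ carries a rank two Ulrich bundle with determinant $\O_S(3H+K)$. For smooth surfaces in characteristic zero, this recovers the existence statements of \cite[Thm.~1]{f} and \cite[Thm.~1.1]{c3}, the latter without its hypothesis $H^2+4 \ge H \cdot K$.

\end{document}
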